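\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fr}{\mathfrak}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bbC}{\mathbb C}

\begin{document}

\begin{center}
{\Large\bf The first correction to the M2-brane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

Higher-derivative corrections to the M2-brane in flat superspace are analysed without truncating in the number of fields. It is shown that the dimension-four correction, quartic in the extrinsic curvature, does not exist: its known leading part has no non-linear completion. Nor is there a correction at dimension five or seven. At dimension six there is exactly one invariant. Its four-point amplitude is $stu$ times the tree amplitude, as required of the two-loop counterterm. The proof relates the spinorial cohomology of the brane to the cohomology of the stabiliser of an eleven-dimensional pure spinor.

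\section{Introduction}

The supermembrane action \cite{BST} is the first term of a derivative expansion, and one would like to know which further terms are allowed by eleven-dimensional super-Poincar\'e invariance and $\kappa$-symmetry. For D-branes the first correction is of order $\alpha'^2$. Its dependence on the extrinsic curvature was found in \cite{BBG}, and supersymmetric versions of the four-point terms were given in \cite{CRE,DK}.

For the M2-brane the question was posed systematically by Howe, Kerstan, Lindstr\"om and Tsimpis \cite{HKLT}, using superembeddings \cite{Sorokin} and spinorial cohomology \cite{CNT}. They identified the first-order deformations of the dynamics with a group $H^1_{B'}(phys)$, graded by powers of a length $\ell$, and proved that it vanishes below order $\ell^4$. At $\ell^4$ they solved the cocycle condition at cubic order in the fields, found one solution, and gave a Lagrangian to second order in the fermions. A completion would contain terms with five and seven fields. Its existence was assumed on the strength of the D-brane results, and its uniqueness was conjectured. More recently, Beccaria, Roiban and Tseytlin \cite{BRT} found a two-loop divergence, of order $\ell^6$, in the four-point amplitude of the membrane. As far as we know, the non-linear problem has not been solved at either order.

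In this paper we solve it at both, and the answer at $\ell^4$ is not the expected one. We shall prove the following statements about corrections of order $\ell^k$ in a flat target superspace. They hold to all orders in the fields, fermions included.

\begin{itemize}
\item[(i)] The group $H^1_{B'}(phys)$ vanishes for $k\le5$ and $k=7$, and is at most one-dimensional for $k=6$. In particular, the $\ell^4$ deformation of \cite{HKLT} is obstructed.
\item[(ii)] There is no invariant correction to the action for $k\le5$ or $k=7$, and there is exactly one, up to scale, for $k=6$. Its four-point amplitude is a non-zero multiple of $stu$ times the tree amplitude.
\item[(iii)] For $k\ge18$ there is a linear map from the covariant scalars of dimension $k-8$ onto the invariants, and $H^2_{B'}(phys)=0$.
\end{itemize}

The idea is to evaluate cochains on a fixed pure spinor. The non-linear terms which matter then combine into the Maurer--Cartan equation of its stabiliser in $Spin(11)$, and most of the problem reduces to the cohomology of $G_2/SO(4)$. Localisation on the space of pure spinors, combined with the Borel--Weil--Bott theorem, was used for Yang--Mills theory in \cite{MS,CLWY}, and the stabiliser itself is known from \cite{Igusa,ESW}. An analogue of the obstruction occurs in $N=8$ supergravity, where the $R^4$ invariant is incompatible with the non-linearly realised $E_7$ \cite{EK,BHS}.

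Sections two and three describe the undeformed brane and the two cohomology problems. In section four we introduce the complex attached to a pure spinor, and in section five we use it to reduce both problems to a much smaller complex. This is solved in section six, and the leading term of the action is identified in section seven. Appendix A states the theorems on Lie algebra cohomology that we use, and appendix B contains a weight computation.

\section{The undeformed membrane}

We follow the notation of \cite{HKLT} for the fields. All vector spaces are complexified, which does not change the dimensions of cohomology groups. The structure group is $H=Spin(3)\times Spin(8)$, and $\fr{so}(11)=\fr h\oplus\fr p$. We write $V_J$ for the representation of $Spin(3)$ with weights $J,J-2,\ldots,-J$. By triality we may regard the $Spin(8)$ representation $E$ carried by the supercharges as the vector, with weights $\pm e_1,\ldots,\pm e_4$. The scalars and fermions then lie in $S_+$ and $S_-$, with highest weights $\frac12(1,1,1,\pm1)$. The module with highest weight $\mu$ is $E_\mu$.

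The fields of the free multiplet and their derivatives, modulo the equations of motion, span
\begin{equation}
F=\bigoplus_{m\ge0}F_m,\qquad F_m=V_m\otimes S_{(-)^m}.
\end{equation}
We regard $V_m$ as the polynomials of degree $m$ in a commuting spinor $\pi_\alpha$. Up to normalisation the translations and supersymmetries act by
\begin{equation}
P_{\alpha\beta}=\pi_\alpha\pi_\beta,\qquad Q_{\alpha i}=\pi_\alpha\theta_i,
\end{equation}
where the $\theta_i$ are Clifford generators on $S=S_+\oplus S_-$.

In the non-linear theory the independent covariant fields are the fermion $\Lambda_a{}^{\alpha'}$, the extrinsic curvature $X_{ab}{}^{c'}$, and the highest-spin parts of their covariant derivatives. Other derivatives reduce to products of these by the Ricci identity and the field equations \cite{HKLT}. Labelling the covariant fields by their linearisations, we see that they generate the graded symmetric algebra
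\begin{equation}
\cO=\Sym\,W,\qquad W=\bigoplus_{m\ge3}F_m .
\end{equation}
The space $F_m$ has dimension $m/2-1$ in mass units, and $\cO_d$ denotes the part of $\cO$ of dimension $d$. For a commuting spinor $\lambda\in V_1\otimes E$, the derivation $\nabla_\lambda=\lambda^{\alpha i}\nabla_{\alpha i}$ is the free operator $Q_\lambda$ plus terms which increase the number of fields. They do so by at least two, because every field is a $Spin(8)$ spinor.

We call $\lambda$ pure if $\lambda\Gamma^a\lambda=0$. Equivalently, its image as a map $V_1^*\to E$ is null. The pure spinors form a variety of dimension 13.

The $\fr p$-part of the flat connection $du\,u^{-1}$ of \cite{HKLT} has the spinorial component $X_{\alpha,b}{}^{c'}=i\Lambda_b{}^{\beta'}(\Gamma^{c'})_{\alpha\beta'}$. Let $\omega$ be its contraction with $\lambda$. This is an odd $\fr p$-valued field, proportional to the free variation of $\partial_bX^{c'}$, so its components span $Q_\lambda F_2\subset F_3$. For pure $\lambda$ we have the exact identities
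\begin{equation}
\omega\lambda=0,\qquad \nabla_\lambda\omega=0,\qquad \nabla_\lambda^2=-\omega^2,
\label{ids}
\end{equation}
where $\omega^2$ acts as an element of $\fr h$. The first is the torsion identity $2X_{(\alpha,\beta)}{}^{\gamma'}=i(\Gamma^c)_{\alpha\beta}\Lambda_c{}^{\gamma'}$ contracted with $\lambda\lambda$. The second is the Codazzi equation. The third is the Ricci identity combined with the Gauss equation. No torsion terms appear because $T_{\alpha\beta}{}^c=-i(\Gamma^c)_{\alpha\beta}$ and $T_{\alpha\beta}{}^\gamma=0$. We shall need no other details of the non-linear theory.

\section{Spinorial cohomology}

We treat the action and the embedding constraint together, and distinguish them by a label $\ve=0,1$.

For $\ve=0$, let $\cM$ be the ring of polynomials in $\lambda$ modulo $\lambda\Gamma^a\lambda$. As in \cite{GGKS,HKLT}, a first-order correction to the action is given by a closed three-form $L$ on the super worldvolume whose components are tensors built from $\cO$. Its integral has all the symmetries of the brane when the lowest-order field equations hold. By an \emph{invariant} we mean such a form modulo exact ones. It is of order $\ell^k$ if $L_{abc}$ has dimension $k$.

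Write $\lambda^\alpha$ for the odd frame one-forms. The only part of the exterior derivative which does not raise the dimension of the components is the Koszul differential $E^a\mapsto\lambda\Gamma^a\lambda$. These three quadrics cut out a variety of codimension three, so they form a regular sequence and the Koszul cohomology is just $\cM$. Setting $E^a=0$ and taking $\lambda$ pure therefore induces an isomorphism in cohomology (compare \cite{BH}).

For $\ve=1$, let $\cM$ be the module of $S_+$-valued polynomials in $\lambda$ modulo those of the form $\lambda\Gamma^{c'}h(\lambda)$. This is the quotient used in \cite{HKLT} to define $H^p_{B'}(phys)$. A deformation $\psi_\alpha{}^{c'}$ of order $\ell^k$ is built from fields of total dimension $k-\frac12$.

In both cases the complex to be studied is
\begin{equation}
C^p=(\cM_p\otimes\cO_{D+p/2})^H,\qquad D=k-3+2\ve,
\end{equation}
with differential $\nabla_\lambda$, where $p$ is the degree in $\lambda$. The invariants are $H^3(C)$ for $\ve=0$, and $H^p_{B'}(phys)=H^p(C)$ for $\ve=1$. Lorentz invariance forces $k$ to be an integer. At fixed $k$ all our complexes are finite-dimensional in each degree, so the spectral sequences below converge.

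Since $\cM_p$ consists of traceless tensors, or $\gamma$-traceless tensor-spinors, with two-row Young symmetry, we have
\begin{equation}
\cM_p=\bigoplus_{\substack{a+b=p+\ve\\ a\ge b\ge\ve/2}}V_{a-b}\otimes E_{(a,b,\ve/2,\ve/2)} .
\label{M}
\end{equation}
Here and below $a$, $b$ and $r$ lie in $\mathbb Z+\ve/2$.

\section{The stabiliser of a pure spinor}

Let $U\subset E$ be the null plane with weights $e_1,e_2$. We shall use the two pure spinors
\begin{equation}
\lambda_0=|-\rangle\otimes e_1-|+\rangle\otimes e_2,\qquad \lambda_1=|+\rangle\otimes e_1 .
\end{equation}
Let $z$ be the Cartan generator which measures the sum of the $e_1$ and $e_2$ weights. The stabiliser of $\lambda_0$ in $\fr h$ is $\fr h_0=\fr l\ltimes\fr n$. Here $\fr n$ is the nine-dimensional subalgebra with $z>0$, while $\fr l$ is the sum of $\fr{so}(U^\perp/U)$ and the diagonal subalgebra of $\fr{so}(3)\oplus\fr{sl}(U)$.

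\subsection{The stabiliser in eleven dimensions}

The vector representation $V_2\oplus S_+$ of $\fr{so}(11)$ has pieces of dimensions $2,7,2$ with $z=-1,0,1$. Hence
\begin{equation}
\fr{so}(11)={\bf1}_{-2}+({\bf7},{\bf2})_{-1}+\big(\fr{so}(7)\oplus\fr{gl}(2)\big)_0+({\bf7},{\bf2})_1+{\bf1}_2 ,
\end{equation}
and the spinor is ${\bf8}_{-1}+({\bf8},{\bf2})_0+{\bf8}_1$. The spinor $\lambda_0$ lies in ${\bf8}_1$. It is not null, because the invariant quadratic form on ${\bf8}_1$ restricts to the determinant on $V_1\otimes U$. A non-null spinor of $\fr{so}(7)$ has stabiliser $\fr g_2$ and is annihilated by no non-zero vector. The stabiliser of $\lambda_0$ in $\fr{so}(11)$ is thus
\begin{equation}
\fr s=\big(\fr g_2\oplus\fr{sl}(2)\big)\ltimes\fr u,\qquad \fr u=({\bf7},{\bf2})_1+{\bf1}_2 ,
\end{equation}
where $\fr u$ is a Heisenberg algebra.

Since $\fr h\lambda_0$ is tangent to the brane and $\fr p\lambda_0$ is normal to it, $\fr s=\fr h_0\oplus\fr p_0$ with $\fr p_0\subset\fr p$ of dimension $32-18=14$. This splitting restricts to the symmetric decomposition $\fr g_2=\fr k\oplus\fr m$, with $\fr k\cong\fr{so}(4)$, and $\fr l=\fr k\oplus\fr{sl}(2)$. The space $\fr p_0$ consists of $\fr m$ and six of the generators of $\fr u$.

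Let $\Sigma$ be the fibre of $\cM$ at $\lambda_0$. For $\ve=0$ it is $\bbC$. For $\ve=1$ it is $S_+/US_-$, which is an $\fr{sl}(2)$ doublet with $z=-1$. We let $\fr g_2\ltimes\fr u$ act trivially on $\Sigma$.

\subsection{The complex at $\lambda_0$}

Introduce an odd ghost $c$ with values in $\fr h_0$, and define
\begin{equation}
\delta f=\nabla_{\lambda_0}f-c\cdot f,\qquad \delta c=-c^2-\omega^2,\qquad f\in\cO\otimes\Sigma .
\label{delta}
\end{equation}
By the first identity in \eqref{ids}, $\omega$ takes values in $\fr p_0$. Hence $\omega^2$ takes values in $\fr h_0$ and acts trivially on $\Sigma$. The other two identities then give $\delta^2=0$ and
\begin{equation}
\delta(c+\omega)=-(c+\omega)^2 .
\label{MC}
\end{equation}
The $\fr l$-invariant elements which do not contain the $\fr l$-components of $c$ form a subcomplex
\begin{equation}
\cD=(\wedge\fr n^*\otimes\cO\otimes\Sigma)^{\fr l}.
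\end{equation}
To an element with $i$ ghosts, total $z$-weight $q$ and field dimension $d$ we assign
\begin{equation}
p=i+q,\qquad D=d-q/2 .
\end{equation}
Then $\delta$ raises $p$ by one and preserves $D$, which we fix as in section three.

We claim that
\begin{equation}
H(\cD)\cong H(\fr s,\fr l;\Sigma).
\label{rel}
\end{equation}
To see this, filter $\cD$ by the number of ghosts plus the number of fields. The only part of $\delta$ which preserves this number is $Q_{\lambda_0}=\pi_-\theta_1-\pi_+\theta_2$, where $\theta_1,\theta_2$ are the anticommuting generators with weights $e_1,e_2$. This is the Koszul differential of $\bbC[\pi_+,\pi_-]$. It is exact on $F$ except for a two-dimensional kernel in $F_0$, so its ranks on $F_0,F_1,F_2$ are $6,10,14$. Its cohomology on $W$ is consequently the 14-dimensional space $Q_{\lambda_0}F_2$ spanned by the components of $\omega$. These are therefore independent coordinates on $\fr p_0$, and the cohomology on $\cO$ is $\wedge\fr p_0^*$. By \eqref{MC}, the elements of $\cD$ built from $c$ and $\omega$ form the Chevalley--Eilenberg complex of $(\fr s,\fr l)$. Its inclusion is an isomorphism on the first page of the spectral sequence, which proves \eqref{rel}.

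A component of $c+\omega$ dual to a generator of $z$-weight $w$ has $p=1-w$ and $D=w/2$, whether it belongs to $c$ or to $\omega$. Writing $\zeta$ for the ghost of the centre of $\fr u$, we have
\begin{equation}
\begin{array}{c|cccc}
&\fr m^*&({\bf7},{\bf2})^*&\zeta&\Sigma\\\hline
p&1&0&-1&-\ve\\
D&0&1/2&1&\ve/2
\end{array}
\label{table}
\end{equation}
By the results quoted in appendix A, the group \eqref{rel} is a subquotient of
\begin{equation}
H(G_2/SO(4))\otimes\big(H(\fr u)\otimes\Sigma\big)^{\fr g_2\oplus\fr{sl}(2)} ,
\end{equation}
and the first factor is non-zero only in degrees $0$, $4$ and $8$. A class in $H(\fr u)$ contains $\zeta$ at most once. If it does contain $\zeta$, it contains at least seven other ghosts, because multiplication by the symplectic form is injective on $\wedge^{\le6}\bbC^{14}$. Such a class has $D\ge9/2$. Finally, $D\le8+\ve/2$ for every class. It follows that
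\begin{equation}
\begin{aligned}
\ve=1:&\quad H^0(\cD)=H^1(\cD)=0\ \text{ for all }k,\\
\ve=0:&\quad H^2(\cD)=0\ \text{ for all }k,\qquad H^3(\cD)=0\ \text{ for }k\le7,
\end{aligned}
\label{van}
\end{equation}
and that in both cases $\cD$ is acyclic for $k\ge12$.

\section{The reduced complex}

We now compare $\cD$ with $C$. Evaluation at $\lambda_0$ is a chain map $C\to\cD$. It is injective, because each summand of \eqref{M} has an extremal vector which does not vanish at $\lambda_0$. This is $\lambda_*^{a-b}\Delta^{b-\ve/2}$, times an extremal spinor if $\ve=1$, where $\lambda_*$ is a coordinate and $\Delta$ is the $2\times2$ minor along $U$.

Filter $\cD$ by $q$. The part of $\delta$ which preserves $q$ is the Lie algebra differential of $\fr n$, so the first page is
\begin{equation}
\big(H^i(\fr n,\cO)\otimes\Sigma\big)^{\fr l}.
\end{equation}
An $\fr l$-invariant arises when a $GL(U)\times Spin(4)$ module with highest weight $(a,b,\ve/2,\ve/2)$ is accompanied by $V_{a-b}$. It has $q=a+b-\ve$. Adding $\rho=(3,2,1,0)$ and applying Kostant's theorem, we find four possibilities. With $r=-b-4$ they are
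\begin{equation}
\begin{array}{c|l|l}
i&\text{range}&\text{degree}\\\hline
0&a\ge b\ge\ve/2&p=a+b-\ve\\
4&a\ge r\ge\ve/2&p=a-r-\ve\\
5&-1+\ve/2\le a\le r-2&p\le-1-\ve\\
9&b\le a\le-5-\ve/2&p\le-1-2\ve
\end{array}
\end{equation}
By \eqref{M}, the row $i=0$ is exactly $C$. We call the row $i=4$ the reduced complex $K$, and grade it by $j=a-r=p+\ve$. Kostant's theorem identifies $K^j=\bigoplus_{r\ge\ve/2}K^j_r$, where $K^j_r$ is the space of highest weight vectors in $\cO_d$ of type
\begin{equation}
V_{a+r+4}\otimes E_{(a,r,\ve/2,-\ve/2)},\qquad a=r+j,\qquad d=k-5+\frac{3\ve+j}2 .
\label{K}
\end{equation}
The last two rows can affect only the cohomology at $j\le0$. The long exact sequence of $C\subset\cD$ therefore gives, for $p+\ve\ge2$, the exact sequence
\begin{equation}
H^{p-1}(\cD)\to H^{p-1+\ve}(K)\to H^p(C)\to H^p(\cD).
\label{les}
\end{equation}
Combining this with \eqref{van} we obtain
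\begin{equation}
\begin{aligned}
\ve=1:&\quad H^1_{B'}(phys)\cong H^1(K)&&\text{for all }k,\\
\ve=0:&\quad \{\text{invariants}\}\cong H^2(K)&&\text{for }k\le7\text{ and }k\ge12 .
\end{aligned}
\label{main}
\end{equation}

The differential $d_K$ is induced by $\nabla_{\lambda_0}$. Since $\lambda_0\in V_1\otimes U$, it raises either $a$ or $b$ by one. Thus $d_K=d'+d''$, where $d'$ preserves $r$ and $d''$ lowers it. Up to normalisation,
\begin{equation}
d'=\nabla_{\lambda_1}
\label{dprime}
\end{equation}
on highest weight vectors. Indeed, an $\fr l$-invariant is determined by its component of highest $GL(U)\times Spin(4)$ weight and lowest $Spin(3)$ weight. In Kostant's representative this component is an extremal vector $f\in\cO$ times the four ghosts dual to $e_2\pm e_3$ and $e_2\pm e_4$. Only the term $|-\rangle\otimes e_1$ of $\lambda_0$ contributes to the corresponding component of the image under $d'$. A Weyl group element fixing $e_1$ turns $f$ into the highest weight vector and this term into $\lambda_1$.

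\section{Solving the cohomology problem}

\subsection{Orders up to $\ell^4$}

Every field has dimension at least $\frac12$ and $e_1$-weight at most $\frac12$. A non-zero vector of type \eqref{K} therefore has $d\ge a\ge j+\ve/2$, so that
\begin{equation}
K^j=0\quad\text{unless}\quad k\ge5-\ve+j/2 .
\label{bound}
\end{equation}
By \eqref{main}, $H^1_{B'}(phys)=0$ for $k\le4$, and there are no invariants for $k\le5$. The M2-brane thus has no deformation of order $\ell^4$.

It is instructive to see where the quartic invariant is lost. Take $\ve=0$ and $k=4$, so that $D=1$. Then $K=0$, and we can work in the Chevalley--Eilenberg complex. By \eqref{table} a cochain contains either $\zeta$ or two ghosts from $({\bf7},{\bf2})$. The $\fr{sl}(2)$ singlets in the latter form $\Sym^2{\bf7}={\bf27}+{\bf1}$, and the singlet cancels against $\zeta$. What remains is $(\wedge^p\fr m^*\otimes{\bf27})^{\fr k}$. Labelling representations of $\fr k$ by their dimensions, we have $\fr m=(4,2)$ and ${\bf7}=(3,1)+(2,2)$. The ghosts in $(3,1)$ belong to $\omega$ and those in $(2,2)$ to $c$. Further,
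\begin{equation}
\begin{aligned}
{\bf27}&=(5+1,1)+(4+2,2)+(3,3),\\
\wedge^2\fr m&=(7+3,1)+(5+1,3),\\
\wedge^3\fr m&=(8+6+4+2,2)+(4,4),\\
\wedge^4\fr m&=(9+5+5+1,1)+(7+5+3,3)+(1,5),
\end{aligned}
\label{wedge}
\end{equation}
where the three groups of terms in ${\bf27}$ contain two, one and no factors of $\Lambda$.

There are thus no cochains of degree two, and there are two of degree three, both quartic in $\Lambda$. In degree four there is one quartic cochain and there are three sextic ones. The linearised differential preserves the number of fields, so it has a kernel in degree three, in agreement with \cite{HKLT}. The full complex, however, is acyclic by Whitehead's lemma, because ${\bf27}$ is a non-trivial representation of $\fr g_2$. The quartic cocycle is therefore obstructed by a term with six $\Lambda$'s.

\subsection{The invariant at order $\ell^6$}

Now take $\ve=0$ and $k=6$. The elements of $K^j$ have dimension $1+j/2$, and $K^3=0$ by \eqref{bound}. The inequality $d\ge a$ forces $r=0$ in $K^1$ and $K^2$.

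An element of $K^2$ must be a product of four $\Lambda$'s, each of $e_1$-weight $\frac12$. These components form $V_3\otimes\bar{\bf4}$ under $Spin(3)\times SL(4)$, where $SL(4)$ is the $Spin(6)$ which fixes $\pm e_1$. The $SL(4)$ singlets in their fourth exterior power are
\begin{equation}
\Sym^4V_3=V_{12}+V_8+V_6+V_4+V_0 .
\end{equation}
Hence $K^2$ is spanned by a single vector,
\begin{equation}
v=\Lambda^4\big|_{V_6\otimes E_{(2,0,0,0)}} .
\label{v}
\end{equation}

The space $K^1$ is also one-dimensional, since $V_5\otimes E$ occurs once in $\Lambda X$. The space $K^0_0$ contains the highest weight vector of the $Spin(8)$ singlet $V_4$ in $\Lambda^2$. Now $\nabla_{\lambda_1}$ annihilates the components of $\Lambda$ with $e_1$-weight $\frac12$ and maps the others injectively to components of $X$. It therefore annihilates no bilinear of $e_1$-weight zero. By \eqref{dprime} the map $K^0\to K^1$ is onto, so the map $K^1\to K^2$ vanishes and $H^2(K)=\bbC v$. By \eqref{main}, there is exactly one invariant of order $\ell^6$.

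\subsection{Other orders}

The remaining cases are dealt with by repeating sections four and five for the complexes $(K_r,d')$, with $\lambda_1$ in place of $\lambda_0$. This is done in appendix B, with the following results.
\begin{itemize}
\item[(a)] For $k\le7$, $H^{2-\ve}(K)$ vanishes unless $k=6$, in which case it is at most one-dimensional.
\item[(b)] For $k\ge18$, $H^{3-\ve}(K)=0$. If also $\ve=0$, then $H^2(K)$ is a quotient of $(\cO_{k-8})^H$.
\end{itemize}
Together with \eqref{les} and \eqref{main}, these complete the proof of (i), (iii) and the first sentence of (ii).

\section{Action}

It remains to identify the leading term of the invariant $L$ defined by $v$. The definitions of $C$, $\cD$ and $K$, and the sequence \eqref{les}, apply equally to the free module $M=\Sym^4F$, with $\nabla=Q$ and $\omega=0$. By naturality, the quartic part of $L$ is the image of $v$ under the map $H^2(K)\to H^3(C)$ for $M$.

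This map is injective. Indeed, the $Q_{\lambda_0}$-cohomology of $M$ lies in $\Sym^4F_0$ and has $d=-4$, whereas the elements of $\cD^2$ have $d=4-i/2\ge-\frac12$. Thus $H^2(\cD)=0$. Moreover, the three components of the total momentum $P=\sum_{n=1}^4\pi^{(n)}\pi^{(n)}$ form a regular sequence. Filtering forms by their odd degree, we see that $H^3(C)$ is the space of supersymmetric singlets in $M/PM$, that is, of four-point contact amplitudes. To show that the amplitude of $L$ is non-zero, it is therefore enough to show that $v$ is not exact in the complex $K$ built on $M$.

On $M/PM$ the supercharges anticommute. The representation $V_6\otimes E_{(2,0,0,0)}$ occurs once in $\wedge^8(V_1\otimes E)$. Contracting these products of eight supercharges with the $r=0$ part of an element of $K^2$ gives a map $\Phi:K^2\to M/PM$. The composite $\Phi\,d_K$ contracts nine supercharges with a multiplet of type $V_{5+2r}\otimes E_{(r+1,r,0,0)}$. But the part of $\wedge^9(V_1\otimes E)$ with $J\ge5$ is
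\begin{equation}
V_7\otimes E+V_5\otimes\big(E_{(2,1,0,0)}+E_{(1,1,1,0)}\big),
\end{equation}
which contains none of these types. Hence $\Phi\,d_K=0$, and we need only show that $\Phi(v)\ne0$.

Let $A,B$ be a basis of spinors. Momentum is conserved for
\begin{equation}
\pi^{(1)}=A+\tau B,\quad \pi^{(2)}=i(A-\tau B),\quad \pi^{(3)}=B-\tau A,\quad \pi^{(4)}=i(B+\tau A).
\end{equation}
We describe $V_6$ by sextics in an auxiliary spinor $\chi$, and put $\alpha=\langle\chi A\rangle$ and $\beta=\langle\chi B\rangle$. Then $v=T(\chi)\,v_0$, where $v_0\in S_-^{\otimes4}$ is the $SL(4)$ singlet of $e_1$-weight two. The polynomial $T$ is symmetric and cubic in each $\pi^{(n)}$, so by uniqueness it is the classical sextic covariant of the quartic
$$\prod_n\langle\chi\pi^{(n)}\rangle\propto(\alpha^2-\tau^2\beta^2)(\beta^2-\tau^2\alpha^2).$$
This covariant is the Jacobian of the quartic and its Hessian, which gives
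\begin{equation}
T\propto\tau^2(1-\tau^4)^2\,\alpha\beta(\alpha^4-\beta^4).
\label{T}
\end{equation}

Put $\eta=\theta^{(1)}+i\theta^{(2)}$ and $\eta'=\theta^{(3)}+i\theta^{(4)}$, and let a bar reverse the sign of $i$. The supercharges are
\begin{equation}
Q=A\eta+B\eta'+\tau(B\bar\eta-A\bar\eta').
\end{equation}
We pair $\Phi(v)$ with the $Spin(8)$-invariant covector $\langle0|$ annihilated by $\bar\eta$ and $\bar\eta'$. By invariance it suffices to use the product of supercharges of lowest $Spin(8)$ weight. This consists of the two supercharges of weight $-e_1$ and the six $\langle\chi Q_l\rangle$, where $l$ labels the directions orthogonal to $\pm e_1$. The Wick contraction of $Q_{\alpha i}$ with $Q_{\beta j}$ is proportional to $\epsilon_{\alpha\beta}\delta_{ij}$, and vanishes for every pair in this product. So $\langle0|\Phi(v)$ is a non-zero multiple of the $Spin(3)$-invariant pairing of $T$ with
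\begin{equation}
T'=\langle0|\,\eta_{-1}\eta'_{-1}\prod_{l=1}^6(\alpha\eta_l+\beta\eta'_l)\,v_0 .
\end{equation}

The vector $v_0$ is the scalar product of two copies of the ${\bf6}\subset\wedge^2S_-$, one for each pair of particles. Under $S\otimes S\cong\wedge E$, the space $\wedge^2S_-$ has non-zero components in degrees two and six and in no others. Hence $T'$ is a non-zero combination of $\alpha^5\beta$ and $\alpha\beta^5$. Exchanging the two pairs fixes $\langle0|$ and $v_0$ and interchanges $\eta$ with $\eta'$, so $T'$ is odd under $\alpha\leftrightarrow\beta$. Thus $T'\propto\alpha\beta(\alpha^4-\beta^4)$. The pairing of this sextic with itself is non-zero, and by \eqref{T} so is $\Phi(v)$.

For generic momenta the sixteen supercharges span a maximal null subspace of the 32 Clifford generators, so they annihilate just one state. The amplitude of $L$ is therefore the tree amplitude times a symmetric function of degree three in $s,t,u$. The scalar components of the tree amplitude are proportional to $tu$, $su$ and $st$ \cite{BRT}. These have no common factor, so the function is a polynomial. Since $s+t+u=0$, we conclude that
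\begin{equation}
\mathcal A_L\propto\ell^6\,stu\;\mathcal A_{\rm tree},
\end{equation}
with non-zero coefficient. This completes the proof of (ii). The bosonic Lagrangian begins with terms of the form $X^2(\nabla X)^2$.

\section{Conclusions}

We have shown that the first correction to the M2-brane action allowed by its symmetries is of order $\ell^6$ and is unique. The two-loop pole found in \cite{BRT} is proportional to $stu\,\mathcal A_{\rm tree}$. A fully $\kappa$-symmetric counterterm for it therefore exists, and the four-point coefficient fixes this counterterm at all multiplicities.

The absence of an $\ell^4$ term does not conflict with the D-brane results. The obstruction uses the whole of $\fr{so}(11)$, while the D2-brane has only ten-dimensional Lorentz invariance. It also fits with the fact that $\alpha'=\ell_p^3/R_{11}$ tends to zero in the eleven-dimensional limit.

Several questions remain. We have proved that the $\ell^6$ invariant exists, but have not written out its components or the corresponding change in the embedding constraint. We have not counted the invariants for $8\le k\le17$. The counting in (iii) is the one expected of full superspace integrals, although we have not identified the map there with $\int d^3x\,d^{16}\theta$. Finally, the method rests mainly on the identities \eqref{ids}, and it may be adaptable to the M5-brane.

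\appendix
\section{Lie algebra cohomology}

\emph{Kostant's theorem} \cite{Kostant}. Let $\fr n$ be the nilradical of a parabolic subalgebra of a semisimple Lie algebra, spanned by positive roots, and let $\rho$ be half the sum of all the positive roots. Then $H^i(\fr n,E_\mu)$ is the sum, with multiplicity one, of the Levi modules with highest weights $w(\mu+\rho)-\rho$. Here $w$ runs over the Weyl group elements of length $i$ for which this weight is dominant for the Levi factor. The length is the number of positive roots which have negative product with $w(\mu+\rho)$. A highest weight cocycle is the product of the ghosts dual to these roots with the extremal vector of weight $w\mu$.

\emph{Whitehead's lemma} \cite{CE}. Let $\fr g$ be semisimple, let $\fr k$ be a subalgebra reductive in $\fr g$, and let $N$ be a finite-dimensional module. Then $H(\fr g,\fr k;N)=H(\fr g,\fr k)\otimes N^{\fr g}$. For a symmetric pair, $H(\fr g,\fr k)=(\wedge(\fr g/\fr k)^*)^{\fr k}$. For $G_2/SO(4)$ this is one-dimensional in degrees $0,4,8$ and zero otherwise, as \eqref{wedge} shows.

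\emph{The Hochschild--Serre spectral sequence} \cite{HS}. For $\fr s=\fr g\ltimes\fr u$ and $\fr l$ reductive in $\fr g$, with $\fr g$ semisimple, there is a spectral sequence from $H(\fr g,\fr l;H(\fr u,N))$ to $H(\fr s,\fr l;N)$.

\section{The cohomology of $K$}

Here we prove statements (a) and (b) of section 6.3. Filtering by $r$ gives $\dim H^j(K)\le\sum_r\dim H^j(K_r)$, where $K_r$ has the differential $\nabla_{\lambda_1}$.

\subsection*{The complex at $\lambda_1$}

Choose orthonormal weights $t_1,\ldots,t_4,t_0$ of $\fr{so}(11)$, in this order, such that $\pm t_1,\ldots,\pm t_4$ are the weights of $S_+$ and $e_1=\frac12(t_1+\cdots+t_4)$. The $Spin(3)$ weight $J$ is twice the coefficient of $t_0$, and $\lambda_1$ has weight $e_1+\frac12t_0$. We write $SL(4)$ weights in the basis $t_1,\ldots,t_4$, modulo $(1,1,1,1)$. The $Spin(6)$ module $R_r$ with highest weight $(r,\ve/2,-\ve/2)$ then has highest weight
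\begin{equation}
(r,r,0,0)\quad(\ve=0),\qquad (r-\tfrac12,r-\tfrac12,0,-1)\quad(\ve=1).
\end{equation}

The cohomology of $Q_{\lambda_1}=\pi_+\theta_1$ on $W$ is spanned by fields of $e_1$-weight $\frac12$, of two kinds. The first are the twelve in $F_3$ which are divisible by $\pi_+$. They are the components of $\omega$, now formed with $\lambda_1$, along the roots $t_i$ and $t_i\pm t_0$, $1\le i\le4$. The second kind form $\cT=\bigoplus_{m\ge3}\cT_m$, where $\cT_m$ consists of the components proportional to $\pi_-^m$. Its $SL(4)$ highest weight is $(1,0,0,0)$ for even $m$ and $(0,0,0,-1)$ for odd $m$.

Let $\fr n_1\subset\fr h$ be spanned by the root $t_0$ and the six roots $t_i+t_{i'}$. It annihilates $\lambda_1$. Together with the twelve roots above it spans the nilradical $\fr N$ of the parabolic subalgebra of $\fr{so}(11)$ with Levi factor $\fr{gl}(4)\oplus\fr{gl}(1)$. So $\omega^2$ takes values in $\fr n_1$, and \eqref{delta}, with $\lambda_1$ for $\lambda_0$, defines a differential on $\wedge\fr n_1^*\otimes\cO$.

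Let $\cD_r$ be the part of $\mathrm{Hom}_{SL(4)}(R_r,\wedge\fr n_1^*\otimes\cO)$ whose total $Spin(3)$ weight $J$, total $e_1$-weight $a$ and field dimension $d$ satisfy
\begin{equation}
J=a+r+4,\qquad d=k-5+\tfrac12(3\ve+a-r).
\label{Dr}
\end{equation}
An element with $i$ ghosts has degree $j=a-r+i$.

Filter by $a$ and apply Kostant's theorem to $\fr n_1$. The weights shifted by $\rho$ are $a+r+5$ for $Spin(3)$ and $(a+3,r+2,1+\ve/2,-\ve/2)$ for $Spin(8)$. The row $i=0$ is the subcomplex $K_r$, and the other rows are
\begin{equation}
\begin{array}{c|l|l}
i&\text{range}&\text{degree}\\\hline
1&-1+\ve/2\le a\le r-2&j\le-1\\
5&-r-4\le a\le-5-\ve/2&j\le-1\\
7&a\le-r-6&j\le1-2r
\end{array}
\label{rows}
\end{equation}
The last row has $d\le k-8+\ve$, and for $\ve=1$ it consists of $Spin(8)$ spinors, so it is empty for $k\le7$. Hence
\begin{equation}
H^j(K_r)\cong H^j(\cD_r)\qquad\text{for }j\ge1,\ k\le7 .
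\label{iso}
\end{equation}

Next, filter $\cD_r$ by the number of ghosts plus the number of fields. The first page is contained in $\wedge\fr N^*\otimes\Sym\,\cT$. By \eqref{MC}, its differential is the Lie algebra differential of $\fr N$ plus the action of $\fr n_1$ on $\cT$. The latter lowers the number of factors from $\cT$, since it can only turn such a factor into a component of $\omega$. After a further filtration by this number, $\dim H^j(\cD_r)$ is bounded by the multiplicity of $R_r$, with the appropriate weights, in
\begin{equation}
H(\fr N)\otimes\Sym\,\cT .
\end{equation}

\subsection*{The weights}

By Kostant's theorem the highest weights $(\nu;\nu_0)$ in $H^g(\fr N)$ are
\begin{equation}
(y_1,y_2,y_3,y_4;x)-(\tfrac92,\tfrac72,\tfrac52,\tfrac32;\tfrac12),\qquad y_1>y_2>y_3>y_4,
\end{equation}
where $(y;x)$ is a signed permutation of $(\frac92,\ldots,\frac12)$ of length $g$. Consider a term with $h$ factors from $\cT$, of total degree $m\ge3h$ in $\pi$, where $m=0$ if $h=0$. A component of $\omega$ carries the weight of a ghost plus that of $\lambda_1$. Let $a'$ be $a$ minus the number of $\omega$'s, and put $|\nu|=\nu_1+\cdots+\nu_4$. Then \eqref{Dr} and the definition of $j$ give
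\begin{equation}
\begin{gathered}
2\nu_0=a'+r+4+m,\qquad |\nu|=2a'-h,\qquad j=a'-r+g,\\
2k=10-3\ve+r-a'+m-2h .
\end{gathered}
\label{w1}
\end{equation}
Eliminating $a'$ and $r$, we find
\begin{equation}
2k=6-3\ve-3h+2\nu_0-|\nu|,\qquad m+h=2\nu_0-|\nu|-g+j-4 .
\label{w2}
\end{equation}

Now $2\nu_0-|\nu|=11+2x-\sum y_i\le\frac{47}2+|x|\le28$. Thus $\cD_r$ is acyclic for $k\ge18$, and then $H^j(K_r)\cong H^{j-1}(\cD_r/K_r)$. By \eqref{rows} the latter vanishes for $j\ge3-\ve$. For $\ve=0$ and $j=2$, the only contribution has $r=0$, $a=-6$ and $i=7$. It is the space of $H$-singlets of dimension $k-8$. As it lies in the highest degree which occurs, it maps onto $H^2(K_0)$. Since $K_0$ is a subcomplex of $K$ and $H^2(K_r)=0$ for $r>0$, this in turn maps onto $H^2(K)$. This proves (b).

For (a) we put $j=2-\ve$ and enumerate the solutions with $k\le7$. Write $|x|=\xi+\frac12$, with $0\le\xi\le4$. Number the four remaining absolute values $0,1,2,3$ in increasing order, and let $I$ be the set of those which occur with a minus sign. Let $\sigma$ be the sum of the elements of $I$, let $N$ be their number, and let $N'$ be the number which are at least $\xi$. Then
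\begin{equation}
-|\nu|=\xi+2\sigma+N+2N' .
\end{equation}
For $x>0$ we have $\nu_0=\xi$ and $g=\xi+\sigma+N+2N'$. For $x<0$ we have $\nu_0=-\xi-1$, and $g$ is larger by one.

If $x<0$, then \eqref{w2} gives $m+h=\sigma+j-2\xi-7$. As $\sigma\le6$, this requires $\xi=h=0$ and $\sigma\ge5$. Then $N=N'\ge2$ and $2k\ge17$, which is out of range.

If $x>0$, put $m=3h+\mu$. Equations \eqref{w1} and \eqref{w2} become
\begin{equation}
\begin{aligned}
2\xi+\sigma&=4h+\mu+2+\ve,\\
2r&=h+\xi+N+2N'-4+2\ve,\\
4k&=18-3\ve+6h+3\mu+\sigma+2N+4N' .
\end{aligned}
\end{equation}
If $h\ge2$, the first equation gives $\sigma\ge2+\ve$ and the third gives $k>7$. If $h=0$, then $\mu=0$ and $(\xi,\sigma)$ is $(1,\ve)$ or $(0,2+\ve)$. If $h=1$, then $3\mu+\sigma+2N+4N'$ is $3\ve$ or $4+3\ve$. The solutions with integral $k\le7$ and $r\ge\ve/2$ are
\begin{equation}
\begin{array}{ccccc|cc|l|c}
\ve&h&m&\xi&I&k&r&\nu&\text{multiplicity}\\\hline
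0&1&3&3&\emptyset&6&0&(0,-1,-1,-1)&1\\
1&0&0&1&\{0,1\}&6&3/2&(0,0,-3,-4)&0\\
1&0&0&0&\{3\}&6&1/2&(-1,-1,-1,-6)&0\\
1&1&4&4&\emptyset&6&3/2&(-1,-1,-1,-1)&0\\
1&1&3&3&\{1\}&6&3/2&(0,-1,-2,-3)&1\\
1&1&4&3&\{2\}&7&3/2&(0,-2,-2,-4)&0
\end{array}
\end{equation}
The last column is the multiplicity of $R_r$ in $\nu$ for $h=0$, and in $\nu\otimes\cT_m$ for $h=1$. The tensor product is found by adding one box to $\nu$ when $m$ is even and removing one when $m$ is odd. For each $\ve$ there is a single contribution, at $k=6$. With \eqref{iso}, this proves (a).

\begin{thebibliography}{99}
\bibitem{BST} E. Bergshoeff, E. Sezgin and P.K. Townsend, \emph{Supermembranes and eleven-dimensional supergravity}, Phys. Lett. B189 (1987) 75.
\bibitem{BBG} C.P. Bachas, P. Bain and M.B. Green, \emph{Curvature terms in D-brane actions and their M-theory origin}, hep-th/9903210.
\bibitem{CRE} A. Collinucci, M. de Roo and M.G.C. Eenink, \emph{Derivative corrections in 10-dimensional super-Maxwell theory}, hep-th/0212012.
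\bibitem{DK} J.M. Drummond and S.F. Kerstan, \emph{Kappa-symmetric derivative corrections to D-brane dynamics}, hep-th/0407145.
\bibitem{HKLT} P.S. Howe, S.F. Kerstan, U. Lindstr\"om and D. Tsimpis, \emph{The deformed M2-brane}, hep-th/0307072.
\bibitem{Sorokin} D. Sorokin, \emph{Superbranes and superembeddings}, hep-th/9906142.
\bibitem{CNT} M. Cederwall, B.E.W. Nilsson and D. Tsimpis, \emph{Spinorial cohomology and maximally supersymmetric theories}, hep-th/0110069.
\bibitem{BRT} M. Beccaria, R. Roiban and A.A. Tseytlin, \emph{2-loop scattering on superstring and supermembrane in flat space}, arXiv:2507.09528.
\bibitem{MS} M. Movshev and A. Schwarz, \emph{Supersymmetric deformations of maximally supersymmetric gauge theories}, arXiv:0910.0620.
\bibitem{CLWY} C.-M. Chang, Y.-H. Lin, Y. Wang and X. Yin, \emph{Deformations with maximal supersymmetries, part 1: on-shell formulation}, arXiv:1403.0545.
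\bibitem{Igusa} J. Igusa, \emph{A classification of spinors up to dimension twelve}, Amer. J. Math. 92 (1970) 997.
\bibitem{ESW} R. Eager, I. Saberi and J. Walcher, \emph{Nilpotence varieties}, arXiv:1807.03766.
\bibitem{EK} H. Elvang and M. Kiermaier, \emph{Stringy KLT relations, global symmetries, and $E_{7(7)}$ violation}, arXiv:1007.4813.
\bibitem{BHS} G. Bossard, P.S. Howe and K.S. Stelle, \emph{On duality symmetries of supergravity invariants}, arXiv:1009.0743.
\bibitem{GGKS} S.J. Gates, M.T. Grisaru, M.E. Knutt-Wehlau and W. Siegel, \emph{Component actions from curved superspace: normal coordinates and ectoplasm}, hep-th/9711151.
\bibitem{BH} N. Berkovits and P.S. Howe, \emph{The cohomology of superspace, pure spinors and invariant integrals}, arXiv:0803.3024.
\bibitem{Kostant} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. Math. 74 (1961) 329.
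\bibitem{CE} C. Chevalley and S. Eilenberg, \emph{Cohomology theory of Lie groups and Lie algebras}, Trans. Amer. Math. Soc. 63 (1948) 85.
\bibitem{HS} G. Hochschild and J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. Math. 57 (1953) 591.
\end{thebibliography}

\end{document}
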